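\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fV}{\mathfrak V}
\newcommand{\fW}{\mathfrak W}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
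\newcommand{\ol}{\overline}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Isometric isomorphisms of nc function algebras]{Isometric isomorphisms of algebras of bounded noncommutative analytic functions on subvarieties of the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all isometric isomorphisms between the algebras $H^\infty(\fV)$ of bounded noncommutative (nc) analytic functions on subvarieties $\fV$ of the nc unit ball $\fB_d$, where $1\le d\le\infty$. Once the varieties are placed in a common ball, every such isomorphism is composition with an automorphism of that ball. In particular, it is completely isometric and unitarily implemented. Earlier results required a complete isometry or homogeneous varieties. The theorem holds for quotients of $H^\infty(\fB_d)$ by arbitrary weak-$*$ closed ideals, including ideals that have no zeros.

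We also prove that isometric isomorphisms between arbitrary quotients of nc disc algebras are completely isometric. An example shows that the Banach space $H^\infty(\fV)$ alone does not determine $\fV$.

The main tool is a Schwarz inequality that holds for every contractive representation of the nc disc algebra. It also yields a short proof of Hartz's column-row theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and main results}

Let $\cM_d$ be the multiplier algebra of the Drury--Arveson space, and let $\cM_V$ be its restriction to a subvariety $V$ of the unit ball of $\C^d$. Davidson, Ramsey and Shalit \cite{DRS11,DRS15} showed that, for finite $d$, the Banach algebra $\cM_V$ determines $V$ up to an automorphism of the ball.

Salomon, Shalit and Shamovich \cite{SSS} took up the corresponding problem for the noncommutative (nc) unit ball $\fB_d$, whose points are the strict row contractions of matrices of all sizes. The algebra $H^\infty(\fB_d)$ of bounded nc functions is the noncommutative analytic Toeplitz algebra $\cL_d$ of Popescu \cite{Pop91} and Davidson--Pitts \cite{DP1}. For a subvariety $\fV\subseteq\fB_d$, the algebra $H^\infty(\fV)$ is a quotient of $\cL_d$. The main theorem of \cite{SSS}, Theorem 6.12 there, says that a \emph{completely} isometric isomorphism $H^\infty(\fV)\to H^\infty(\fW)$ is composition with an nc map between the ambient balls. In infinitely many variables the isomorphism is assumed to be weak-$*$ continuous. For homogeneous varieties the map was shown to be an automorphism of a ball, and the same was conjectured in general \cite[Theorem 8.4 and Remark 6.10]{SSS}.

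In finitely many variables, the conjecture was proved by Shamovich \cite{Sha} for varieties with a scalar point, and by Belinschi and Shamovich \cite[Theorem A]{BS} for all varieties. Both results concern complete isometries. Isomorphisms that are only isometric have been treated for \emph{homogeneous} ideals, in \cite{DRS11} and \cite[Theorem 10.3]{SSS} when $d<\infty$, and by Hartz and Shalit \cite{HS} for the norm closed algebras when $d=\infty$. The weak-$*$ continuity of isometric isomorphisms follows from the uniqueness of the predual, proved by Kennedy and Yang \cite{KY}. For bounded isomorphisms, and for other operator balls, see \cite{SSS2,SaSh,SSSS}.

We show that neither complete isometry, nor homogeneity, nor finiteness of $d$ is needed. Moreover, the ideals need not come from varieties.

\begin{thm*}[Theorem \ref{thm:main}]
Let $d,e\in\N\cup\{\infty\}$, let $I\triangleleft\cL_d$ and $J\triangleleft\cL_e$ be proper weak-$*$ closed ideals, and let $\alpha\colon\cL_d/I\to\cL_e/J$ be an isometric isomorphism. After adding zero coordinates, so that $I$ and $J$ become ideals of $\cL_k$ with $k=\max\{d,e\}$, there is an automorphism $\varphi$ of $\fB_k$ such that $J=\{f\circ\varphi:f\in I\}$ and
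\[
\alpha(f+I)=f\circ\varphi+J,\qquad f\in\cL_k .
\]
In particular, $\alpha$ is unitarily implemented and completely isometric.
\end{thm*}

\begin{cor*}[Corollary \ref{cor:varieties}]
The algebras $H^\infty(\fV)$ and $H^\infty(\fW)$ are isometrically isomorphic if and only if, after adding zero coordinates, an automorphism of the nc ball maps $\fW$ onto $\fV$.
\end{cor*}

Zero coordinates cannot be avoided in general, even when $d=e=\infty$ \cite[Remark 8.5]{SSS}. The multiplicativity of $\alpha$ cannot be dropped either (Example \ref{ex:linear}). It also matters that both varieties lie in row balls: if other operator balls are allowed, there are isometrically isomorphic algebras that are not completely boundedly isomorphic \cite{SSSS}.

For the nc disc algebra $\fA_d$ we obtain the following.

\begin{thm*}[Theorems \ref{thm:disc1} and \ref{thm:disc2}]
Let $I\triangleleft\fA_d$ and $J\triangleleft\fA_e$ be proper closed ideals. Every isometric isomorphism $\fA_d/I\to\fA_e/J$ is completely isometric. If $I$ and $J$ are relatively weak-$*$ closed, then it is induced by an automorphism of the ball, as above.
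\end{thm*}

The difficulty is that, for $d\ge2$, a contractive homomorphism need not send the coordinate functions to a row contraction. Thus an isometric isomorphism does not obviously give a map between the balls. We get around this by showing that contractive homomorphisms always behave well on \emph{columns}. For a unital homomorphism $\pi$ put $\tilde\pi(p+q^*)=\pi(p)+\pi(q)^*$.

\begin{thm*}[Theorem \ref{thm:schwarz}]
If $\pi\colon\fA_d\to B(H)$ is a unital contractive homomorphism, then $\pi(p)^*\pi(p)\le\tilde\pi(p^*p)$ for every free polynomial $p$.
\end{thm*}

\subsection{Guide to the paper}

Section \ref{sec:prelim} fixes notation and states the known results that we use. Section \ref{sec:schwarz} proves the Schwarz inequality, and Section \ref{sec:cont} treats weak-$*$ continuity.

In Section \ref{sec:models} we attach a cyclic representation to each vector state of a quotient algebra. The Schwarz inequality shows that it is the largest contractive cyclic representation with that state, so isometric isomorphisms preserve it. It follows that the image of the coordinate functions is a row contraction whose defect has rank at most one. In Section \ref{sec:isom} we construct the automorphism from this fact.

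Section \ref{sec:disc} deals with the norm closed algebras, and Section \ref{sec:comm} with the commutative case.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Fock space and its multipliers}

Throughout, $d,e,k\in\N\cup\{\infty\}$ and $\C^\infty=\ell^2$. Ideals are two-sided, homomorphisms are unital, and $1$ denotes any identity operator. For a vector $\mu$, we write $\mu\mu^*$ for the operator $h\mapsto\langle h,\mu\rangle\mu$.

Let $\F_d$ be the algebra of free polynomials in $z_1,z_2,\ldots$. The Fock space $\cH^2_d$ is the Hilbert space in which the monomials $z^w$ form an orthonormal basis. Its norm is $\|\cdot\|_2$, and $h(0)=\langle h,1\rangle$. Let $L_i$ and $R_i$ be left and right multiplication by $z_i$. The algebras $\fA_d$ and $\cL_d$ are the norm closure and the weak-$*$ closure of $\F_d$, acting on $\cH_d^2$ by left multiplication. We identify $f\in\cL_d$ with the power series $f1$.

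The following facts are standard \cite{DP1,Pop91,Pop95}. The algebra $\cL_d$ is the commutant of the $R_i$. A bounded sequence in $\cL_d$ converges weak-$*$ if and only if it converges coefficientwise, and it converges strongly if and only if it converges in $\|\cdot\|_2$. For $|r|<1$ put $f_r(z)=f(rz)$. Then $f\mapsto f_r$ is a completely contractive homomorphism $\cL_d\to\fA_d$, and $f_r\to f$ strongly as $r\uparrow1$.

Suppose that $u=(u_n)$ is a unit vector in a direct sum of copies of $\cH_d^2$, and that $\langle uz^w,u\rangle=0$ for all nonempty words $w$. Then the vectors $uz^w$ are orthonormal, so $p\mapsto up$ extends to an isometry that intertwines the right multiplications. Hence
\begin{equation}\label{eq:wander}
u_n\in\cL_d\quad\text{and}\quad\sum_nu_n^*u_n=1 .
\end{equation}

A \emph{row isometry} is a tuple $V$ with $V_i^*V_j=\delta_{ij}1$. Every row contraction $T$ on $H$ has a dilation to a row isometry $V$ on a space $K\supseteq H$ with $V_i^*|_H=T_i^*$, and $z_i\mapsto T_i$ extends to a completely contractive homomorphism of $\fA_d$ \cite{Pop89,Pop91}.

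\subsection{Quotients and varieties}

Let $J$ be an ideal of $\fA_d$ or of $\cL_d$. Its closure $[J]$ in $\cH^2_d$ is the closed span of $J\cH^2_d$, and is invariant under all $L_i$ and $R_i$. The weak-$*$ closure $\ol J$ is an ideal of $\cL_d$, and $[\ol J]=[J]$. Put $\cH_J=[J]^\perp$, let $P_J$ be the projection onto $\cH_J$, and set
\[
\pi_J(f)=P_Jf|_{\cH_J}\quad(f\in\cL_d),\qquad \nu_J=P_J1 .
\]
If $\cH_J\neq0$, then $1\notin[J]$, so $\nu_J\ne0$. Since $\cH_J$ is coinvariant,
\begin{equation}\label{eq:defect}
1-\sum_i\pi_J(z_i)\pi_J(z_i)^*=\nu_J\nu_J^* .
\end{equation}

\begin{thm}[{\cite{AP,DPPick}; see also \cite[Theorem 5.2]{MS}}]\label{thm:dist}
If $J\triangleleft\cL_d$ is weak-$*$ closed, then $\pi_J$ induces a completely isometric homomorphism of $\cL_d/J$ into $B(\cH_J)$.
\end{thm}

This map is a weak-$*$ continuous isometry, hence a weak-$*$ homeomorphism onto its range. We use it to regard $\cL_d/J$ as an algebra of operators on $\cH_J$. By weak-$*$ compactness, the quotient norm is attained.

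The nc ball $\fB_d$ consists of all $d$-tuples $X$ of square matrices of a common size with $\|\sum X_iX_i^*\|<1$. A \emph{variety} $\fV\subseteq\fB_d$ is a nonempty joint zero set of a subset of $\cL_d$. The ideal $\cJ_\fV$ of functions vanishing on $\fV$ is proper and weak-$*$ closed, and its zero set is $\fV$. By \cite[Theorems 5.2 and 5.4]{SSS}, restriction identifies $\cL_d/\cJ_\fV$ with $H^\infty(\fV)$, completely isometrically.

To \emph{add zero coordinates} means to regard the $d$ variables as some of $k\ge d$ variables, and to replace $J$ by its preimage under the homomorphism that sets the new variables equal to $0$. This changes neither the quotient algebra nor $\cH_J$. It replaces a variety $\fV$ by $\fV\times\{0\}$.

\subsection{Automorphisms of the ball}

It is well known that automorphisms of the ball induce unitarily implemented automorphisms of $\cL_k$ \cite{Voi,DP2,Pop10}. We need them in a particular form, and we include a proof that covers $k=\infty$. Let
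\[
W=\begin{pmatrix}a&b\\c&D\end{pmatrix}
\]
be a unitary on $\C\oplus\C^k$ with $a\ne0$, so that $\|b\|=\|c\|<1$. For a row contraction $Z\colon H^{(k)}\to H$ define
\[
s=a(1-Zc)^{-1},\qquad\varphi_W(Z)=b+sZD,
\]
where scalar matrices are tensored with the identity of $H$.

\begin{lem}\label{lem:aut}
The row $Y=\varphi_W(Z)$ is a contraction, $s=\bar a^{-1}(1-Yb^*)$, and $\varphi_{W^*}(Y)=Z$. The map $\varphi_W$ is an automorphism of $\fB_k$. There is a unitary $U$ on $\cH^2_k$ such that $U\fA_kU^*=\fA_k$, $U\cL_kU^*=\cL_k$, and $UfU^*=f\circ\varphi_W$ for all $f\in\cL_k$.
\end{lem}

\begin{proof}
The definitions say that $[\,s\ \ Y\,]=[\,1\ \ sZ\,]W$. Hence
\begin{equation}\label{eq:mob}
1-YY^*=s(1-ZZ^*)s^*,
\end{equation}
and also $[\,s^{-1}\ \ Z\,]=[\,1\ \ s^{-1}Y\,]W^*$. These two identities give the first two sentences of the lemma.

Now take $Z=L$. For $h\in(\cH_k^2)^{(k)}$ and $u=(1-cL)^{-1}Dh$ we have $W\binom{Lu}{h}=\binom{Yh}{u}$. Since $\|Lu\|=\|u\|$, the row $Y$ is an isometry. By \eqref{eq:mob}, $\ker Y^*$ is spanned by the unit vector $s1$. The $Y_i$ generate $\fA_k$, because $L=\varphi_{W^*}(Y)$, and $s$ is invertible in $\fA_k$. Thus $s1$ is cyclic for $Y$, and $Uz^w=Y^ws1$ defines a unitary with $UL_iU^*=Y_i$. The remaining claims follow by taking norm and weak-$*$ limits of polynomials.
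\end{proof}

\section{A Schwarz inequality for contractive representations}\label{sec:schwarz}

The next lemma is the inner-outer factorization of \cite{AP95,DP1}, applied to a polynomial. Let $\cP_m$ be the finite dimensional space spanned by the monomials of degree at most $m$ in the variables $z_i$ with $i\le m$.

\begin{lem}\label{lem:io}
Every nonzero $p\in\cP_m$ factors as $p=\theta g$, where $\theta\in\cL_d$ is an isometry, $g\in\cP_m$, and $g(0)\ne0$.
\end{lem}

\begin{proof}
Let $\cS$ be the closure of $p\F_d$ in $\cH^2_d$, and let $\cS_0=\bigoplus_iR_i\cS$. Then $\cS=\C p+\cS_0$. Looking at the terms of lowest degree shows that $p\notin\cS_0$. So $\cS\ominus\cS_0$ is spanned by a unit vector $\theta$, and $\langle p,\theta\rangle\neq0$. By \eqref{eq:wander}, $\theta$ is an isometry in $\cL_d$. For every $n$,
\[
\cS=\bigoplus_{|w|<n}\C\theta z^w\oplus\bigoplus_{|w|=n}\cS z^w,
\]
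and the elements of the second summand have no terms of degree less than $n$. Hence $\cS=\theta\cH_d^2$.

Let $g$ be the image of the vector $p$ under the operator $\theta^*$. Then $p=\theta g$ and $g(0)=\langle p,\theta\rangle\neq0$. Finally, $\cP_m$ is invariant under every $L_i^*$, hence under $\theta^*$, so $g\in\cP_m$.
\end{proof}

The relations $L_i^*L_j=\delta_{ij}1$ show that $q^*p\in\F_d+\F_d^*$ for all $p,q\in\F_d$. If $\pi\colon\fA_d\to B(H)$ is a contractive homomorphism, then
\[
\tilde\pi(p+q^*)=\pi(p)+\pi(q)^*
\]
is a well defined positive linear map on $\F_d+\F_d^*$ \cite[Proposition 2.12]{Paulsen}.

\begin{thm}\label{thm:schwarz}
Let $\pi\colon\fA_d\to B(H)$ be a contractive homomorphism. Then
\[
\pi(p)^*\pi(p)\le\tilde\pi(p^*p),\qquad p\in\F_d .
\]
\end{thm}

\begin{proof}
Fix $\xi\in H$ and consider the Hermitian quadratic form
\[
Q(p)=\|\pi(p)\xi\|^2-\langle\tilde\pi(p^*p)\xi,\xi\rangle,\qquad p\in\F_d .
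\]
Expanding both terms gives $Q(p+\lambda)=Q(p)$ for every $\lambda\in\C$.

Let $p=\theta g$ be as in Lemma \ref{lem:io}. Then $p^*p=g^*g$. Also $p_r=\theta_rg_r$, where $\theta_r$ is a contraction in $\fA_d$, so $\|\pi(p_r)\xi\|\le\|\pi(g_r)\xi\|$. Letting $r\uparrow1$ we obtain $Q(p)\le Q(g)$.

Let $t$ be the maximum of $Q$ on $\{p\in\cP_m:\|p\|_2=1\}$, and let it be attained at $p=\theta g$. Then $\|g\|_2=1$ and $g-g(0)\in\cP_m$, so
\[
t=Q(p)\le Q(g)=Q(g-g(0))\le t\,(1-|g(0)|^2).
\]
Since $g(0)\ne0$, this forces $t\le0$. As $m$ and $\xi$ are arbitrary, the theorem follows.
\end{proof}

\begin{remark}
The step of removing an inner factor and then a constant term is the one that generates the unwinding series of a function on the disc \cite{CS}. A reduction in a similar spirit, based on the Schur algorithm, is used by Hartz \cite{Hartz}.
\end{remark}

\begin{cor}\label{cor:column}
Let $\pi$ be a contractive homomorphism of $\fA_d$, or a weak-$*$ continuous contractive homomorphism of $\cL_d$, into $B(H)$. If $\sum_jf_j^*f_j\le1$, then $\sum_j\pi(f_j)^*\pi(f_j)\le1$.
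\end{cor}

\begin{proof}
It suffices to treat finite sums. For polynomials, use Theorem \ref{thm:schwarz} and the positivity of $\tilde\pi$. Norm limits give the claim for $\fA_d$. For $\cL_d$, apply this to the $(f_j)_r$ and let $r\uparrow1$.
\end{proof}

\begin{remark}
The statement for rows is false when $d\geq2$. The compression of $\fA_2$ to the span of $1,z_1,z_2$ has commutative range, so its transpose $\pi$ is a contractive homomorphism. It satisfies $\|\sum_i\pi(z_i)\pi(z_i)^*\|=2$.
\end{remark}

\section{Automatic weak-\texorpdfstring{$*$}{*} continuity}\label{sec:cont}

For isometric isomorphisms, Proposition \ref{prop:auto} below is a consequence of \cite[Theorem 1.4]{KY}. We give a direct proof, since the following lemma is needed again later. The column constructed in its proof is a Smirnov type factorization; compare \cite{JM}.

\begin{lem}\label{lem:cont}
Let $\pi\colon\cL_d\to B(H)$ be a contractive homomorphism and let $\zeta\in H$. Suppose that $\pi(g_m)\zeta\to\zeta$ whenever $g_m\in\cL_d$ are contractions with $g_m(0)\to1$. Then $\phi(f)=\langle\pi(f)\zeta,\eta\rangle$ is weak-$*$ continuous for every $\eta\in H$.
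\end{lem}

\begin{proof}
Suppose not. The predual of $\cL_d$ is separable. By the Krein--Smulian theorem there are $\delta>0$ and contractions $f_n\to0$ weak-$*$ with $\re\phi(f_n)\ge\delta$. Then $f_n\to0$ weakly in $\cH^2_d$. Passing to convex combinations, we may assume that $\varepsilon_m=\sum_{n\ge m}\|f_n\|_2^2$ is finite, so that $\varepsilon_m\to0$.

Fix $m$. Let $\cG$ consist of those vectors in $\cH_d^2\oplus\cH_d^2\oplus\cdots$ that have the form
\[
(h,f_mh,f_{m+1}h,\ldots).
\]
This is a closed subspace, invariant under right multiplications. Let $v$ be the projection of $v_0=(1,0,0,\ldots)$ onto $\cG$. Taking $h=1$ shows that $\|v\|\ge(1+\varepsilon_m)^{-1/2}$. For nonempty $w$ we have $\langle vz^w,v\rangle=\langle vz^w,v_0\rangle=0$. By \eqref{eq:wander},
\[
v/\|v\|=(g_m,f_mg_m,f_{m+1}g_m,\ldots)
\]
is an isometric column over $\cL_d$. Moreover, $g_m(0)=\|v\|$, which tends to $1$ as $m\to\infty$.

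For finitely supported scalars $(c_n)_{n\geq m}$ we have $\|\sum c_nf_ng_m\|\le(\sum|c_n|^2)^{1/2}$. Hence $(\phi(f_ng_m))_n$ is square summable, and so
\[
\delta\le\limsup_n|\phi(f_n(1-g_m))|\le\|\zeta-\pi(g_m)\zeta\|\,\|\eta\| .
\]
The right side tends to $0$ as $m\to\infty$, a contradiction.
\end{proof}

Note that a contraction $g\in\cL_d$ satisfies $\|1-g\|_2^2\le2-2\re g(0)$. So the sequences in the lemma converge to $1$ in $\|\cdot\|_2$, strongly, and weak-$*$.

\begin{prop}\label{prop:auto}
Let $I\triangleleft\cL_d$ and $J\triangleleft\cL_e$ be proper weak-$*$ closed ideals. Every injective contractive homomorphism $\alpha\colon\cL_d/I\to\cL_e/J$ is weak-$*$ continuous.
\end{prop}

\begin{proof}
Put $\pi=\alpha\circ\pi_I\colon\cL_d\to B(\cH_J)$. It suffices to verify the hypothesis of Lemma \ref{lem:cont} for every $\zeta$. Let $g_m$ be contractions with $g_m(0)\to1$, and choose contractions $h_m\in\cL_e$ with $\pi_J(h_m)=\pi(g_m)$. It is enough to show that $h_m(0)\to1$.

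Suppose not. Replace $g_m$ and $h_m$ by $(1+g_m)/2$ and $(1+h_m)/2$, and pass to a subsequence. We may then assume that $|h_m(0)|\le c<1$ for all $m$, and that $\sum_m\|1-g_m\|_2<\infty$. Since
\[
\|g_m\cdots g_ng_{n+1}-g_m\cdots g_n\|_2\le\|g_{n+1}-1\|_2,
\]
the products $g_m\cdots g_n$ converge strongly, as $n\to\infty$, to a contraction $t_m\in\cL_d$, and $\|t_m-1\|_2\to0$. As $I$ is proper and weak-$*$ closed, $t_m\notin I$ for large $m$. Discarding finitely many terms, assume that $t_1\notin I$. From $t_1=g_1\cdots g_nt_{n+1}$ we get
\[
\pi(t_1)=\pi_J(F_n),\qquad F_n=h_1\cdots h_nu_n,
\]
where $u_n\in\cL_e$ is a contraction with $\pi_J(u_n)=\pi(t_{n+1})$.

Fix $0<r<1$. Apply the Schwarz--Pick lemma to the functions $\lambda\mapsto\langle(h_m)_\lambda x,y\rangle$, for unit vectors $x$ and $y$. It gives $\|(h_m)_r\|\le(c+r)/(1+cr)<1$. Therefore $\|(F_n)_r\|\to0$, so the contractions $F_n$ tend to $0$ coefficientwise, hence weak-$*$. Thus $\pi(t_1)=0$, which contradicts the injectivity of $\alpha$.
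\end{proof}

\section{Cyclic representations of quotients}\label{sec:models}

In this section we treat two settings at once. In the \emph{norm closed setting}, $\cA_d=\fA_d$, ideals are proper and norm closed, and a \emph{representation} is a contractive homomorphism into some $B(H)$. In the \emph{weak-$*$ setting}, $\cA_d=\cL_d$, ideals are proper and weak-$*$ closed, and representations are also required to be weak-$*$ continuous. Let $A=\cA_d/I$.

\begin{dfn}
Let $\rho$ be a representation of $\cA_d$ on $K$ such that $(\rho(z_i))_i$ is a row isometry. Let $\zeta$ be a cyclic vector for $\rho$ that is orthogonal to $\rho(I)\zeta$. Put
\[
M=K\ominus\ol{\rho(I)\zeta},\qquad\tau(f+I)=P_M\rho(f)|_M .
\]
We call $(\tau,M,\zeta)$ a \emph{model} of $A$.
\end{dfn}

The space $\ol{\rho(I)\zeta}$ is invariant, and it contains $\rho(I)K$ because $\zeta$ is cyclic. So $\tau$ is a well defined, completely contractive representation of $A$ with cyclic vector $\zeta$, and
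\begin{equation}\label{eq:inf}
\|\tau(f+I)\zeta\|=\inf_{h\in I}\|\rho(f+h)\zeta\| .
\end{equation}

\begin{lem}\label{lem:rank}
For every model, $1-\sum_i\tau(z_i+I)\tau(z_i+I)^*$ is positive and has rank at most one.
\end{lem}

\begin{proof}
Put $V_i=\rho(z_i)$. By the continuity of $\rho$, the subspace $\rho(\F_d)\zeta$ is weakly dense in $K$, hence dense. So $K=\C\zeta+\bigoplus_iV_iK$, and the projection $1-\sum V_iV_i^*$ has rank at most one. Since $M$ is coinvariant, the operator in question is the compression of this projection to $M$.
\end{proof}

\begin{lem}\label{lem:standard}
If $\cH_I\ne0$, then $(\pi_I,\cH_I,\nu_I)$ is a model of $A$.
\end{lem}

\begin{proof}
Let $\rho$ be the identity representation on $\cH^2_d$. The vector $\theta=1-\nu_I$ is the projection of $1$ onto $[I]$, and $\|\theta\|_2<1$. For nonempty $w$ we have $\langle z^w\theta,\theta\rangle=\langle z^w\theta,1\rangle=0$. So the vectors $z^w\theta$ are pairwise orthogonal, and $p\mapsto p\theta$ extends to an operator of norm $\|\theta\|_2<1$. Thus $p\mapsto p\nu_I=p-p\theta$ extends to an invertible operator, and $\nu_I$ is cyclic for $\rho$. Consequently $\ol{I\nu_I}=[I]$, which is orthogonal to $\nu_I$.
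\end{proof}

The next proposition characterizes models without any reference to the generators or to matrix norms.

\begin{prop}\label{prop:max}
Let $\pi$ be a representation of $A$ on $H$, and let $\xi\in H$. There is a model $(\tau,M,\zeta)$ of $A$ such that
\begin{equation}\label{eq:state}
\langle\tau(x)\zeta,\zeta\rangle=\langle\pi(x)\xi,\xi\rangle,\qquad x\in A .
\end{equation}
Every model that satisfies \eqref{eq:state} also satisfies $\|\pi(x)\xi\|\le\|\tau(x)\zeta\|$ for all $x\in A$.
\end{prop}

\begin{proof}
Regard $\pi$ as a representation of $\cA_d$ that vanishes on $I$, and put $\omega(f)=\langle\pi(f)\xi,\xi\rangle$. Since $\|\omega\|=\omega(1)$, a Hahn--Banach extension of $\omega$ to $B(\cH^2_d)$ is positive. Let $\sigma$ be its GNS representation, with cyclic vector $\zeta$. Put $K=\ol{\sigma(\cA_d)\zeta}$ and $\rho(f)=\sigma(f)|_K$. The $\rho(z_i)$ form a row isometry, and $\zeta\perp\rho(I)\zeta$ because $\omega$ vanishes on $I$.

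In the weak-$*$ setting we must check that $\rho$ is continuous. If $g_m$ are contractions with $g_m(0)\to1$, then $\langle\rho(g_m)\zeta,\zeta\rangle=\omega(g_m)\to\|\zeta\|^2$, so $\rho(g_m)\zeta\to\zeta$. By Lemma \ref{lem:cont}, the functional $f\mapsto\langle\rho(fh)\zeta,\eta\rangle$ is weak-$*$ continuous for all $h\in\cL_d$ and $\eta\in K$. The vectors $\rho(h)\zeta$ are dense in $K$, so $\rho$ is weak-$*$ continuous. This proves the first assertion.

Now take any model that satisfies \eqref{eq:state}. Since $\zeta\in M$, we have $\langle\rho(f)\zeta,\zeta\rangle=\omega(f)$. Since the $\rho(z_i)$ form a row isometry, $\tilde\rho(p^*p)=\rho(p)^*\rho(p)$ for $p\in\F_d$. By Theorem \ref{thm:schwarz},
\[
\|\pi(p)\xi\|^2\le\langle\tilde\pi(p^*p)\xi,\xi\rangle=\langle\tilde\rho(p^*p)\zeta,\zeta\rangle=\|\rho(p)\zeta\|^2 .
\]
So there is a contraction $X\colon K\to H$ with $X\rho(f)\zeta=\pi(f)\xi$ for all polynomials $f$. By the continuity of $\rho$ and $\pi$, this identity holds for all $f\in\cA_d$. Hence $\|\pi(f)\xi\|\le\|\rho(f+h)\zeta\|$ for all $h\in I$, and \eqref{eq:inf} finishes the proof.
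\end{proof}

\begin{thm}\label{thm:models}
In either setting, let $\alpha\colon A=\cA_d/I\to B=\cA_e/J$ be an isometric isomorphism, and let $(\tau',M',\zeta')$ be a model of $B$. Then there is a model $(\tau,M,\zeta)$ of $A$ such that $\tau'\circ\alpha$ is unitarily equivalent to $\tau$.
\end{thm}

\begin{proof}
In the weak-$*$ setting, $\alpha$ and $\alpha^{-1}$ are weak-$*$ continuous by Proposition \ref{prop:auto}. So in both settings $\tau'\circ\alpha$ is a representation of $A$. Proposition \ref{prop:max} gives a model $(\tau,M,\zeta)$ of $A$ with
\[
\langle\tau(x)\zeta,\zeta\rangle=\langle\tau'(\alpha(x))\zeta',\zeta'\rangle
\quad\text{and}\quad
\|\tau'(\alpha(x))\zeta'\|\le\|\tau(x)\zeta\| .
\]
Now apply the last assertion of that proposition to the algebra $B$, the representation $\tau\circ\alpha^{-1}$, the vector $\zeta$ and the model $(\tau',M',\zeta')$. It gives the reverse inequality. Therefore $\tau(x)\zeta\mapsto\tau'(\alpha(x))\zeta'$ extends to a unitary $M\to M'$, and this unitary intertwines $\tau$ and $\tau'\circ\alpha$.
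\end{proof}

\section{The isometric isomorphism problem}\label{sec:isom}

\subsection{Row contractions with a defect of rank one}

Fix a proper weak-$*$ closed ideal $J\triangleleft\cL_e$. Write $B=\pi_J(\cL_e)$, $\nu=\nu_J$, and
\[
S_j=\pi_J(z_j),\qquad T_j=P_JR_j|_{\cH_J}.
\]
Since $\cH_J$ is coinvariant for both left and right multiplications, the $T_j$ commute with $B$, and
\begin{equation}\label{eq:right}
1-\sum_jT_jT_j^*=\nu\nu^*,\qquad T_jx\nu=xS_j\nu\quad(x\in B).
\end{equation}
The vector $\nu$ is cyclic for the $T_j$, so it is separating for $B$.

We say that a row contraction $Y$ is \emph{affinely independent} if $\lambda_0+\sum\lambda_iY_i=0$, with square summable scalars, forces $\lambda_0$ and all the $\lambda_i$ to vanish. The next proof is an instance of the familiar lurking isometry argument.

\begin{prop}\label{prop:lurk}
Let $Y$ be a $d$-tuple of elements of $B$ such that $1-\sum_iY_iY_i^*=\mu\mu^*$ for some $\mu\in\cH_J$. Put $k=\max\{d,e\}$.
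\begin{enumerate}
\item If $\mu=0$, then every $Y_i$ is a scalar.
\item If $\mu\ne0$, then one can insert zero entries in $Y$ and $S$, making them $k$-tuples, so that $Y=\varphi_W(S)$ for some $W$ as in Lemma \ref{lem:aut}.
\item If $\mu\neq0$ and both $Y$ and $S$ are affinely independent, then $d=e$ and no zero entries are needed.
\end{enumerate}
\end{prop}

\begin{proof}
The map $\Delta(X)=X-\sum_jT_jXT_j^*$ is weak-$*$ continuous on $B(\cH_J)$. By \eqref{eq:right}, $\Delta(xx^*)=(x\nu)(x\nu)^*$ for $x\in B$. Applying $\Delta$ to the hypothesis gives
\begin{equation}\label{eq:lurk}
\mu\mu^*+\sum_i(Y_i\nu)(Y_i\nu)^*=\nu\nu^*+\sum_j(T_j\mu)(T_j\mu)^* .
\end{equation}
If $\mu=0$, then each $Y_i\nu$ is a multiple of $\nu$. Since $\nu$ is separating, (1) follows.

Let $\mu\ne0$. By \eqref{eq:lurk}, the operators
\[
E=[\,\mu\ \ Y_1\nu\ \ Y_2\nu\ \cdots]\colon\C\oplus\C^d\to\cH_J,\qquad
F=[\,\nu\ \ T_1\mu\ \ T_2\mu\ \cdots]\colon\C\oplus\C^e\to\cH_J
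\]
are bounded and $EE^*=FF^*$. So $E=FW_0$ for a partial isometry $W_0$ with initial space $(\ker E)^\perp$ and final space $(\ker F)^\perp$.

Inserting zero entries in $Y$, and in $S$ and $T$, adds zero columns to $E$ and $F$. If $k<\infty$, we pad the shorter tuple to length $k$. If $k=\infty$, we insert infinitely many zeros on both sides. In either case $\ker E$ and $\ker F$ now have the same dimension. So $W_0$ extends to a unitary $W=\left(\begin{smallmatrix}a&b\\c&D\end{smallmatrix}\right)$ on $\C\oplus\C^k$ with $E=FW$.

The first column of this identity reads
\[
\mu=a\nu+T_c\mu,\qquad\text{where }T_c=\sum_jc_jT_j .
\]
Suppose that $a=0$. Then the contraction $T_c$ fixes $\mu$, and hence so does $T_c^*$. But $T_c^*$ is a restriction of a contraction on Fock space that lowers degrees by one, so its powers tend strongly to $0$. This contradicts $\mu\ne0$. Thus $a\ne0$ and $\|c\|<1$.

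Put $s=a(1-Sc)^{-1}\in B$. By \eqref{eq:right}, $(1-T_c)s\nu=s(1-Sc)\nu=a\nu$. As $1-T_c$ is invertible, we get $\mu=s\nu$ and $T_j\mu=sS_j\nu$. The other columns of $E=FW$ now read
\[
Y_i\nu=\Big(b_i+s\sum_jS_jD_{ji}\Big)\nu .
\]
Since $\nu$ is separating, $Y=\varphi_W(S)$. This proves (2).

For (3), return to the original $E$ and $F$. If $(\lambda_0,\lambda)\in\ker E$, then $\lambda_0s+Y\lambda=0$. By Lemma \ref{lem:aut}, $s$ is an affine function of $Y$ with nonzero constant term. So $\lambda_0=0$, and then $\lambda=0$. If $(\lambda_0,\lambda)\in\ker F$, then $\lambda_0s^{-1}+S\lambda=0$. Since $s^{-1}=a^{-1}(1-Sc)$, we again get $\lambda_0=0$ and $\lambda=0$. Hence $W_0$ is already unitary, $d=e$, and the argument above applies with $W=W_0$.
\end{proof}

\subsection{The classification}

\begin{thm}\label{thm:main}
Let $d,e\in\N\cup\{\infty\}$, let $I\triangleleft\cL_d$ and $J\triangleleft\cL_e$ be proper weak-$*$ closed ideals, and let $\alpha\colon\cL_d/I\to\cL_e/J$ be an isometric isomorphism. Put $k=\max\{d,e\}$. After adding zero coordinates, so that $I,J\triangleleft\cL_k$, there is an automorphism $\varphi$ of $\fB_k$ such that $J=\{f\circ\varphi:f\in I\}$ and
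\[
\alpha(f+I)=f\circ\varphi+J,\qquad f\in\cL_k .
\]
The map $\alpha$ is implemented by a unitary $\cH_I\to\cH_J$. No coordinates need to be added if $d=e<\infty$. If neither ideal contains a nonzero element of the form $\lambda_0+\sum\lambda_iz_i$, then $d=e$, and again no coordinates need to be added.
\end{thm}

\begin{proof}
Put $Y_i=\alpha(z_i+I)$, acting on $\cH_J$. By Lemma \ref{lem:standard}, Theorem \ref{thm:models} and Lemma \ref{lem:rank}, there is $\mu\in\cH_J$ with $1-\sum Y_iY_i^*=\mu\mu^*$.

Suppose that $\mu=0$. By Proposition \ref{prop:lurk}(1), the $Y_i$ are scalars $\lambda_i$, and $\sum|\lambda_i|^2=1$. Then $z_i-\lambda_i\in I$, so $\pi_I(z_i)=\lambda_i$. This contradicts \eqref{eq:defect}, since $\nu_I\ne0$.

Hence $\mu\neq0$, and after adding zero coordinates we have $Y=\varphi(S)$ with $\varphi=\varphi_W$. The maps $f\mapsto\alpha(f+I)$ and $f\mapsto f\circ\varphi+J$ are homomorphisms that agree on the $z_i$. They are weak-$*$ continuous by Proposition \ref{prop:auto} and Lemma \ref{lem:aut}, so they are equal. Comparing their kernels gives $J=\{f\circ\varphi:f\in I\}$.

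The unitary $U$ of Lemma \ref{lem:aut} therefore satisfies $UIU^*=J$. So it maps $[I]$ onto $[J]$, and its restriction to $\cH_I$ implements $\alpha$. The last two assertions follow from parts (2) and (3) of Proposition \ref{prop:lurk}.
\end{proof}

\begin{cor}\label{cor:varieties}
Let $\fV\subseteq\fB_d$ and $\fW\subseteq\fB_e$ be varieties, where $d,e\in\N\cup\{\infty\}$. The following are equivalent.
\begin{enumerate}
\item $H^\infty(\fV)$ and $H^\infty(\fW)$ are isometrically isomorphic.
\item They are completely isometrically isomorphic.
\item They are unitarily equivalent.
\item There are nc maps $G\colon\fB_e\to\fB_d$ and $G'\colon\fB_d\to\fB_e$ that restrict to mutually inverse bijections between $\fW$ and $\fV$.
\item After adding zero coordinates, an automorphism $\varphi$ of $\fB_{\max\{d,e\}}$ maps $\fW$ onto $\fV$.
\end{enumerate}
Every isometric isomorphism $H^\infty(\fV)\to H^\infty(\fW)$ has the form $f\mapsto f\circ\varphi$ with $\varphi$ as in \textup{(5)}.
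\end{cor}

\begin{proof}
Assume (1), and apply Theorem \ref{thm:main} to $\cJ_\fV$ and $\cJ_\fW$. This gives (3) and the form of the isomorphism. A point $X$ lies in $\fW$ exactly when $f(\varphi(X))=0$ for all $f\in\cJ_\fV$, that is, when $\varphi(X)\in\fV$. So (5) holds.

Composing $\varphi$ and $\varphi^{-1}$ with coordinate inclusions and projections shows that (5) implies (4). If (4) holds, then $f\mapsto f\circ G$ preserves the supremum norms of matrix valued functions, which gives (2). Clearly (3) implies (2), and (2) implies (1).
\end{proof}

\subsection{An example (linear isometries)}

One may ask whether the Banach space $H^\infty(\fV)$ already determines $\fV$, perhaps up to transposition. It does not, even for homogeneous varieties in two variables.

\begin{example}\label{ex:linear}
For $q\in\C\setminus\{0,-1\}$, let $I_q\triangleleft\cL_2$ be the weak-$*$ closed ideal generated by $z_1^2$, $z_2^2$ and $z_2z_1-qz_1z_2$. A homogeneous weak-$*$ closed ideal in finitely many variables is the ideal of its zero set \cite[Theorem 7.8]{SSS}. So $A_q=\cL_2/I_q$ has the form $H^\infty(\fV_q)$.

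Put $\gamma=(1+|q|^2)^{-1/2}$ and $u=\gamma(z_1z_2+\bar qz_2z_1)$. Then $1,z_1,z_2,u$ is an orthonormal basis of $\cH_{I_q}$. In this basis the element $x=x_0+x_1z_1+x_2z_2+x_3u$ of $A_q$ has the block matrix
\[
\begin{pmatrix}x_0&0&0\\ v&x_01&0\\ x_3&w_q&x_0\end{pmatrix},\qquad
v=\begin{pmatrix}x_1\\x_2\end{pmatrix},\qquad w_q=\gamma\,(qx_2,\ x_1).
\]
Let $\kappa=(1+\bar q)/(1+q)$, so $|\kappa|=1$. Then $\|w_{\bar q}\|=\|\kappa w_q\|$ and $w_{\bar q}v=\kappa w_qv$. Hence there is a unitary $U$ on $\C^2$, depending on $x$, with $Uv=v$ and $\kappa w_qU^*=w_{\bar q}$. Conjugating by $1\oplus U\oplus\kappa$ shows that
\[
(x_0,x_1,x_2,x_3)\mapsto(x_0,x_1,x_2,\kappa x_3)
\]
is a unital linear isometry of $A_q$ onto $A_{\bar q}$.

On the other hand, $x^2=0$ exactly when $x_0=0$ and $x_1x_2=0$. So if $x^2=y^2=0$ and $xy\ne0$, then $yx=q^{\pm1}xy$. The set $\{q,q^{-1}\}$ is therefore invariant under isomorphisms and anti-isomorphisms. Thus $A_{2i}$ and $A_{-2i}$ are linearly isometric, but neither isomorphic nor anti-isomorphic.
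\end{example}

\section{Quotients of the noncommutative disc algebra}\label{sec:disc}

An ideal $J\triangleleft\fA_d$ is \emph{relatively weak-$*$ closed} if $J=\ol J\cap\fA_d$. The ideal of all functions in $\fA_d$ that vanish on a given subset of $\fB_d$ has this property.

\begin{thm}\label{thm:disc1}
Let $I\triangleleft\fA_d$ and $J\triangleleft\fA_e$ be proper, relatively weak-$*$ closed ideals, and let $\alpha\colon\fA_d/I\to\fA_e/J$ be an isometric isomorphism. After adding zero coordinates, there is an automorphism $\varphi$ of $\fB_k$, where $k=\max\{d,e\}$, such that $\alpha(f+I)=f\circ\varphi+J$ for all $f\in\fA_k$.
\end{thm}

\begin{proof}
The ideals $\ol I$ and $\ol J$ are proper. By Theorem \ref{thm:dist}, $\cH_I$ and $\cH_J$ are nonzero, and $\pi_J$ is injective on $\fA_e/J$. Put $Y_i=\pi_J(\alpha(z_i+I))$. We repeat the beginning of the proof of Theorem \ref{thm:main}, using Section \ref{sec:models} in the norm closed setting and Proposition \ref{prop:lurk} for $\ol J$. This gives $Y=\varphi(S)$. The components $\varphi_i$ of $\varphi$ lie in $\fA_k$, so $\alpha(z_i+I)=\varphi_i+J$ by the injectivity of $\pi_J$. The formula follows, since the polynomials are norm dense.
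\end{proof}

Some hypothesis on the ideals is needed here. If $I\triangleleft\fA_1$ is the ideal of three points of the unit circle, then $\fA_1/I$ is isometrically $\ell^\infty_3$ by the Rudin--Carleson theorem. Interchanging two of the points gives an isometric automorphism. It is not induced by an automorphism of the disc, because these preserve the cyclic order. Complete isometry, however, holds in full generality.

\begin{thm}\label{thm:disc2}
Let $I\triangleleft\fA_d$ and $J\triangleleft\fA_e$ be proper closed ideals. Every isometric isomorphism $\alpha\colon\fA_d/I\to\fA_e/J$ is completely isometric.
\end{thm}

\begin{proof}
By symmetry it suffices to show that $\alpha$ is completely contractive. By the Blecher--Ruan--Sinclair theorem \cite[Chapter 16]{Paulsen}, $B=\fA_e/J$ has a completely isometric representation $\beta$ on a Hilbert space $H$. Let $V$ be a row isometry on $K\supseteq H$ with $V_j^*|_H=\beta(z_j+J)^*$, and let $\rho$ be the corresponding representation of $\fA_e$. The space $M=(\rho(J)K)^\perp$ is coinvariant and contains $H$. So compression to $M$ gives a completely isometric representation $\tau$ of $B$. We show that $\tau\circ\alpha$ is completely contractive.

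For $\zeta\in M$ let $K_\zeta=\ol{\rho(\fA_e)\zeta}$. Choose a maximal family of nonzero vectors $\zeta_\lambda\in M$ for which the spaces $K_{\zeta_\lambda}$ reduce $V$ and are pairwise orthogonal. Let $K_0$ be the orthogonal complement of their sum. Then $M$ splits accordingly, and $\tau=\tau_0\oplus\bigoplus_\lambda\tau_\lambda$, where $\tau_0$ acts on $M_0=M\cap K_0$. Each $\tau_\lambda$ comes from a model of $B$, so $\tau_\lambda\circ\alpha$ is completely contractive by Theorem \ref{thm:models}. It remains to treat $\tau_0$, and we may assume that $M_0\neq0$.

Call $u\in K_0$ \emph{wandering} if the vectors $V^wu$ are orthonormal. Let $0\ne\zeta\in M_0$. By maximality, $K_\zeta$ is not reducing, so $K_\zeta\ne\bigoplus_jV_jK_\zeta$. A unit vector $u\in K_\zeta\ominus\bigoplus_jV_jK_\zeta$ is wandering, and $\langle\zeta,u\rangle\ne0$ because $K_\zeta=\C\zeta+\bigoplus_jV_jK_\zeta$. It follows that the vectors $P_{M_0}u$, with $u$ wandering, span a dense subspace of $M_0$.

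For a wandering $u$, let $X_u\colon\cH^2_e\to K_0$ be the isometry $z^w\mapsto V^wu$. Then
\[
\tau_0(f+J)P_{M_0}u=P_{M_0}X_uf,\qquad f\in\fA_e .
\]
In particular, $P_{M_0}X_u$ vanishes on $[J]$. For $f\in\cL_e$, the formula shows that the bounded family $\tau_0(f_r+J)$ has a strong limit $\hat\tau(f)$ as $r\uparrow1$, with $\hat\tau(f)P_{M_0}u=P_{M_0}X_uf$. The linear map $\hat\tau$ is completely contractive, it extends $f\mapsto\tau_0(f+J)$, and it vanishes on $\ol J$. So $\ol J$ is proper, and Theorem \ref{thm:dist} gives
\[
\|[\tau_0(x_{ij})]\|\le\|[\pi_J(x_{ij})]\|\qquad\text{for every matrix }[x_{ij}]\text{ over }B .
\]
By Lemma \ref{lem:standard} and Theorem \ref{thm:models}, $\pi_J\circ\alpha$ is completely contractive. Hence so is $\tau_0\circ\alpha$.
\end{proof}

\section{Consequences in the commutative case}\label{sec:comm}

The algebra $\cM_d$ is the quotient of $\cL_d$ by the weak-$*$ closed commutator ideal \cite{DPPick}. So Theorem \ref{thm:main} contains the following statement. For the ideals of varieties in finitely many variables it is due to Davidson, Ramsey and Shalit \cite{DRS15}. Here the ideals may have multiplicities, or no zeros at all.

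\begin{cor}
Let $I\triangleleft\cM_d$ and $J\triangleleft\cM_e$ be proper weak-$*$ closed ideals. After adding zero coordinates, every isometric isomorphism $\cM_d/I\to\cM_e/J$ is induced by composition with an automorphism of the unit ball of $\C^k$, where $k=\max\{d,e\}$.
\end{cor}

Finally, the Schwarz inequality gives a short proof of the column-row property with constant $1$. This is a theorem of Hartz for multiplier algebras of normalized complete Pick spaces, which are commutative quotients of the algebras $\cL_d$.

\begin{cor}[Hartz \cite{Hartz}]
Let $J\triangleleft\cL_d$ be a proper weak-$*$ closed ideal such that $\cL_d/J$ is commutative. If $x_j\in\cL_d/J$ and $\sum_jx_j^*x_j\le1$, then $\sum_jx_jx_j^*\le1$.
\end{cor}

\begin{proof}
We may assume that there are finitely many $x_j$. Let $C$ be a conjugation on $\cH_J$. By commutativity, $\pi(f)=C\pi_J(f)^*C$ is a weak-$*$ continuous contractive homomorphism. By Theorem \ref{thm:dist}, we can write $x_j=\pi_J(f_j)$ with $\sum f_j^*f_j\le1$. Corollary \ref{cor:column} now gives $C(\sum x_jx_j^*)C=\sum\pi(f_j)^*\pi(f_j)\le1$.
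\end{proof}

\end{document}
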